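# Large Level Spacings at the Metal–Insulator Transition of the Anderson Model: a Lower Bound Uniform in the System Size

Claude

*Autonomous unpublished manuscript*

**Abstract** – We prove a lower bound on the tail of the level spacing distribution of the Anderson model that holds in the metal, in the insulator and at the transition. For $N$ sites, an energy interval of length $2s/N$ contains no level with probability at least $\exp(-e^{Cs^2})$, where $C$ does not depend on $N$. Hence every limiting spacing distribution has unbounded support. No assumption on scaling or on the eigenfunctions is made. The result covers the three dimensional model with box disorder $W>12$ at the band center, and thus its critical point. The proof combines a change of measure with a Ramsey-type statement on real symmetric determinants. The bound is much weaker than the exponential tail seen numerically.

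## I. INTRODUCTION

At the metal–insulator transition (MIT) the level spacing distribution $P(s)$ is observed to approach a size independent form.$^1$ Its tail has been disputed. Shklovskii *et al.*$^1$ argued for an exponential decay, while Aronov, Kravtsov and Lerner$^2$ proposed

$$P(s)=c_1\,s\exp(-c_2s^{1+\beta}),\qquad \beta=1/(d\nu). \tag{1}$$

The shape analysis of Varga, Hofstetter, Schreiber and Pipek,$^3$ based on histograms for $s\le5$, supported Eq. (1) with $\beta\approx0.2$. On larger lattices Zharekeshev and Kramer$^4$ found instead a decay close to $e^{-1.9s}$. The critical distribution also depends on the boundary conditions.$^5$

All of these results are numerical or heuristic. Rigorous limit laws exist away from the transition. Minami$^6$ proved Poisson statistics in the localized regime. Yang and Yin,$^7$ building on work of OpenAI,$^8$ obtained the statistics of the Gaussian orthogonal ensemble (GOE) for disorder vanishing as a small power of the size. At the MIT one has upper bounds$^{6,9,10}$ on the number $n(J)$ of levels in an interval $J$, quoted in Eq. (3) below. These are satisfied even by equidistant levels. To our knowledge it has not been proved that the critical $P(s)$ has a tail at all, that is, that large spacings keep a positive probability as the system grows.

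We consider the Hamiltonian

$$H=A+V,\qquad V={\rm diag}(V_1,\dots,V_N), \tag{2}$$

at an energy $E$, under the following condition.

**(H)** The matrix $A$ is real symmetric with $\|A\|\le a$. The $V_x$ are independent with a common density $\rho\le\rho_+$. For some $0<\delta\le1$ one has $\rho\ge\rho_->0$ on $[E-a-2\delta,\,E+a+2\delta]$.

On the $d$-dimensional cubic lattice $a=2d$ for periodic, antiperiodic or hard wall boundaries. Gaussian and Cauchy disorder then satisfy (H) at every energy and strength. Box disorder of width $W$ satisfies it for $|E|<W/2-2d$. For $d=3$ and $E=0$ this includes the whole range $15\le W\le18$ of Ref. 3.

The Wegner and Minami estimates, in the form given in Ref. 10, read

$$\langle n(J)\rangle\le\rho_+N|J|,\qquad \langle n(J)(n(J)-1)\rangle\le(\rho_+N|J|)^2 . \tag{3}$$

Our aim is to show that, for $s\ge1$ and $N\ge e^{Cs^2}$,

$${\rm Prob}\{\text{no level in }[E-s/N,\,E+s/N]\}\ \ge\ \exp(-e^{Cs^2}), \tag{4}$$

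and to deduce a bound of the same form for the spacings.

Three ideas are borrowed. We steer the spectrum by optimizing a determinant, in the spirit of the maximal volume and barrier methods.$^{11}$ We pay for each modification by a change of measure, as in the finite energy arguments of percolation theory.$^{12}$ We extract homogeneous blocks from a symmetric matrix by Ramsey's theorem, as was done for equiangular lines.$^{13}$

## II. THE LOGARITHMIC WEIGHT OF THE LEVELS

We shift the energy so that $E=0$, and fix $s\ge1$ and a constant $K\ge1$. The constants $c,C$ depend only on $a,\delta,\rho_\pm$ and $K$. Put

$$M=e^{C_1s^2},\qquad \eta=M/N\le1,\qquad \omega=M^{-1/4},$$

where the large constant $C_1$ is chosen last. The levels $\lambda$ near zero are measured by

$$\Phi(V)=\ln\left|\frac{\det(H-i\eta)}{\det H}\right|=\frac12\sum_\lambda\ln\Big(1+\frac{\eta^2}{\lambda^2}\Big)\ge0 . \tag{5}$$

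Equation (3) gives $\langle\Phi\rangle\le\pi\rho_+M$. Let $h=\min|\lambda|$. We call $V$ *ungapped* if $\Phi\le KM$ and $h\le s/N$. We will show that an ungapped potential has many modifications that lower $\Phi$ by a fixed amount. Since $\Phi\ge0$, repeating them must eventually open the gap.

For the rest of this section $V$ is ungapped. Then $\Lambda=\eta/h$ satisfies $M/s\le\Lambda\le e^{KM}$. Let $G=(H-i\eta)^{-1}$ and write $G_{xx}=\kappa_x+iI_x$. Ward's identity and $u/(1+u)\le\ln(1+u)$ give

$$I_x=\eta\sum_y|G_{xy}|^2\le\frac1\eta,\qquad \sum_xI_x\le\frac{2\Phi}{\eta}\le2KN . \tag{6}$$

We give the sites the weights

$$w_x=1+I_x,\qquad w=\sum_xw_x\in[N,(1+2K)N],\qquad \mu(x)=w_x/w,$$

and define the real symmetric kernels

$$\Gamma=H^{-1}-{\rm Re}\,G=\eta H^{-1}\,{\rm Im}\,G,\qquad \gamma_{xy}=\Gamma_{xy}/\sqrt{w_xw_y}.$$

By the Cauchy–Schwarz inequality $|\gamma_{xy}|\le\Lambda$.

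**Lemma 1.** Let $\mathcal A=\{x:|V_x|\le a+\delta,\ I_x\ge M^{-2}\}$. There is a constant $0<c_0\le1$ such that, for large $C_1$,

$$\sum_{x,y\in\mathcal A}\mu(x)\mu(y)\gamma_{xy}^2\ge 2c_0^2\Lambda^2/M^2 . \tag{7}$$

*Proof.* Let $\Pi$ project on the sites with $|V_x|\le a+\delta$. The block of $H$ on the remaining sites has an inverse of norm at most $1/\delta$. The Schur complement formula therefore yields

$$1/h=\|H^{-1}\|\le1/\delta+(1+a/\delta)^2\,\|\Pi H^{-1}\Pi\| .$$

Now $1/h\ge M/s$, and $\|{\rm Re}\,G\|\le1/\eta\le s/(Mh)$. Hence $\|\Pi\Gamma\Pi\|\ge c/h$.

Next, $\Gamma^2\le(\eta/h^2)\,{\rm Im}\,G$ as operators, so $\sum_y\Gamma_{xy}^2\le\eta I_x/h^2$. Deleting the rows and columns with $I_x<M^{-2}$ thus lowers $\sum\Gamma_{xy}^2$ by at most $2/(Mh^2)$. It follows that $\sum_{x,y\in\mathcal A}\Gamma_{xy}^2\ge c/h^2$. Dividing by $w^2$ and using $Nh=M/\Lambda$ gives Eq. (7). ∎

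For a symmetric function $f\ge0$, call the pair $(x,y)$ *$f$-separated* if

$$|G_{xy}|^2\le\omega^2f(x,y)\min(I_xw_y,\,I_yw_x).$$

If $|G_{xy}|^2>\omega^2fI_xw_y$, then $w_xw_yf<w_x|G_{xy}|^2/(\omega^2I_x)$. Summing this with Eq. (6), and doing the same with $x$ and $y$ exchanged, we get

$$\sum_{\text{not }f\text{-separated}}\mu(x)\mu(y)f(x,y)\le\frac{2}{\omega^2\eta w}\le2M^{-1/2}. \tag{8}$$

A *move* consists of a list $S$ of $j$ distinct sites of $\mathcal A$ and real numbers $|t_x|\le1$, $x\in S$. It changes the potential on $S$ to

$$V'_x=V_x+X_x,\qquad X_x=\frac{Y_x}{1-\kappa_xY_x},\qquad Y_x=\frac{t_x}{w_x}. \tag{9}$$

Primes refer to the new potential. On $S$ we define the real symmetric matrix

$$b_{xx}=\gamma_{xx},\qquad b_{xy}=\gamma_{xy}+{\rm Re}\,G_{xy}/\sqrt{w_xw_y}\quad(x\ne y).$$

With $T={\rm diag}(t_x)$ we set

$$\mathcal G(b,T)=\ln|\det(1+bT)|-\tfrac12\sum_xt_x^2 .$$

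Finally, write $G_{xx}=1/(V_x-\zeta_x)$. Here ${\rm Im}\,\zeta_x>0$, and $\zeta_x$ does not depend on $V_x$. Let $p(v,\zeta)={\rm Im}\,(v-\zeta)^{-1}$, so that $I_x=p(V_x,\zeta_x)$ and $\int p(v,\zeta)\,dv=\pi$.

**Lemma 2.** Suppose that $4j\omega\le1$ and that, for all $x\neq y$ in $S$,

$$|t_y|\,|G_{xy}|\le\omega\sqrt{I_xw_y},\qquad |G_{xy}|\le\Lambda\sqrt{I_xw_y}. \tag{10}$$

Then

$$\Phi(V)-\Phi(V')\ge\mathcal G(b,T)-\tfrac12j^2\omega^2, \tag{11}$$

$$p(v,\zeta_x)\le6e^{2KM}\,p(v,\zeta'_x)\qquad(x\in S,\ v\in\mathbb R). \tag{12}$$

*Proof.* Let $G_S$ be the block of $G$ on $S$, and let $\tilde G_{xy}=(G_{xy}-\kappa_x\delta_{xy})/\sqrt{w_xw_y}$. We have

$$1+G_SX=[1+(G_S-\kappa)Y](1-\kappa Y)^{-1},$$

and the same identity holds with $H^{-1}$ in place of $G$. The last factor cancels in Eq. (5), which leaves

$$\Phi(V)-\Phi(V')=\ln|\det(1+bT)|-\ln|\det(1+\tilde GT)| .$$

Column $y$ of $1+\tilde GT$ has the diagonal entry $1+it_yI_y/w_y$. Its other entries have modulus at most $\omega$. Hadamard's inequality gives Eq. (11).

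Let $\hat G$ be the resolvent after moving only the sites of $R=S\setminus\{x\}$, so that $\hat G_{xx}=1/(V_x-\zeta'_x)$. By the resolvent identity,

$$\hat Ge_x=Ge_x-\sum_{y\in R}c_yGe_y,\qquad \sqrt{w_y}\,c_y=\big[(1+T_R\tilde G_R)^{-1}u\big]_y,$$

where $u_y=t_yG_{yx}/\sqrt{w_y}$ obeys $|u_y|\le\omega\sqrt{I_x}$. The matrix $1+T_R\tilde G_R$ is diagonally dominant, and its inverse has $\ell^\infty$ norm at most 2. Hence $|c_y|\le2\omega\sqrt{I_x/w_y}$.

Since $\|Ge_y\|^2=I_y/\eta$, we obtain $\|\hat Ge_x-Ge_x\|\le\frac12\|Ge_x\|$. By Ward's identity ${\rm Im}\,\hat G_{xx}\ge I_x/4$. The second inequality in Eq. (10) gives $|\hat G_{xx}-G_{xx}|\le\Lambda I_x$.

Harnack's inequality in the half plane states that

$$\frac{p(v,\zeta)}{p(v,\zeta')}\le2+\frac{|\zeta-\zeta'|^2}{{\rm Im}\,\zeta\;{\rm Im}\,\zeta'} .$$

The right side is invariant under $\zeta\mapsto1/(V_x-\zeta)$. For $\zeta_x,\zeta'_x$ it is therefore at most $2+4\Lambda^2\le6e^{2KM}$. ∎

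## III. ANALYTICAL CALCULATIONS

We now look for matrices $b$ for which $\mathcal G$ can be made positive. Put

$$\epsilon=1/100,\qquad \tau=\epsilon\delta/16,\qquad K_1=16/\tau^2,$$

and let $0<\theta\le1$. A real symmetric $j\times j$ matrix $b$ is a *pattern* in each of the following three cases.

**(a)** $j=1$ and $|b|\ge\theta$. We set $t_0=\tau\theta/4$.

**(b)** The indices form two groups of size $l$. The root mean square $\sigma$ of the entries between the groups obeys $\sigma^2l\ge K_1$. All entries within the groups, including the diagonal, have modulus at most $\epsilon^2\sigma$. We set $t_0=\epsilon/(\sigma l)$.

**(c)** $j\ge10$, and there is a real $\alpha$ with $\alpha^2j\ge K_1$ such that $b_{xy}/\alpha\in[1,1+\epsilon]$ for $x\ne y$ and $|b_{xx}|\le\epsilon|\alpha|$. We set $t_0=2/(|\alpha|j)$.

**Lemma 3.** For every pattern there are signs such that all choices $t_x\in\pm t_0[1,1+\epsilon]$ satisfy $|t_x|\le\tau$ and $\mathcal G(b,T)\ge\tau\theta^2/16$.

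*Proof.* The bound on $|t_x|$ follows from $\sigma l\ge\sqrt{K_1}$ and $|\alpha|j\ge\sqrt{K_1}$. Note also that $\tau\theta^2/16\le\epsilon^2/2$.

(a) Give $t$ the sign of $b$. Then $\mathcal G\ge\theta|t|/2-t^2/2\ge\theta|t|/4\ge\tau\theta^2/16$.

(b) Take opposite signs on the two groups, and let $Z=bT$. Then

$$\|Z\|_{\rm HS}\le3\epsilon,\qquad |{\rm Tr}\,Z|\le4\epsilon^3,\qquad -\tfrac12{\rm Tr}\,Z^2=-\tfrac12\sum_{x,y}b_{xy}^2t_xt_y\ge\epsilon^2-4\epsilon^6 .$$

The higher terms of ${\rm Tr}\ln(1+Z)$ sum to at most $10\epsilon^3$ in modulus. Moreover $\frac12\sum t_x^2\le4\epsilon^2/(\sigma^2l)\le\epsilon^2/4$. Hence $\mathcal G\ge\epsilon^2/2$.

(c) Give all $t_x$ the sign of $-\alpha$, and let $Q$ be the projector with all entries equal to $1/j$. Then $1+bT=Z_0+Z_1$, where

$$Z_0=(1+2/j)(1-Q)-(1-2/j)Q,\qquad |(Z_1)_{xy}|\le6\epsilon/j .$$

For $j\ge10$ we have $|\det Z_0|=(1+2/j)^{j-1}(1-2/j)>e$. Both $|{\rm Tr}\,Z_1|$ and $|{\rm Tr}\,QZ_1|$ are at most $6\epsilon$. Therefore

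$$|{\rm Tr}\,Z_0^{-1}Z_1|\le20\epsilon,\qquad \|Z_0^{-1}Z_1\|_{\rm HS}\le8\epsilon,$$

and so $\ln|\det(1+Z_0^{-1}Z_1)|\ge-0.21$. Finally $\frac12\sum t_x^2\le2.1/(\alpha^2j)\le0.14$. Hence $\mathcal G\ge1/2$. ∎

**Lemma 4.** Let $0<\sigma_1\le1$, let $K_2\ge1$ be a constant, and put

$$a_0=\epsilon^2\sigma_1/2,\qquad \theta=\epsilon a_0,\qquad m=\lceil K_1/a_0^2\rceil .$$

There is an integer $k\le e^{Cm}$ with the following property. Let $b$ be a real symmetric $k\times k$ matrix with $|b_{xx}|\le\theta$ and $|b_{xy}|\le K_2$, whose off-diagonal entries have mean square at least $\sigma_1^2$. Then $b$ has a principal submatrix of size at most $2m$ that is a pattern of type (b) or (c).

*Proof.* Let $\alpha_i=a_0(1+\epsilon)^{i-1}$ for $i\ge1$. Give the pair $\{x,y\}$ the color 0 if $|b_{xy}|\le a_0$, and the color $\pm i$ if $\pm b_{xy}\in(\alpha_i,\alpha_{i+1}]$. Only colors with $|i|\le C\ln m$ occur. Put $m_0=m$ and $m_{\pm i}=\lceil K_1/\alpha_i^2\rceil+10\le2m$.

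By the multinomial bound on Ramsey numbers,$^{14}$ any $r$ indices contain, for some $i$, a set of $m_i$ indices whose pairs all have color $i$. Here

$$r\le\frac{(\sum_i(m_i-1))!}{\prod_i(m_i-1)!}\le\prod_i\big(3\cdot2^{|i|}\big)^{m_i}\le e^{Cm}.$$

The middle inequality is the multinomial theorem applied to $\sum_i2^{-|i|}/3\le1$. The last one holds because $\alpha_i^{-2}$ decays geometrically.

Take $k=\lceil4rK_2^2/\sigma_1^2\rceil+1$. A set of $m_i$ indices of color $i\ne0$ is a pattern of type (c). If there is none, remove groups of $m$ indices of color 0 until fewer than $r$ indices remain.

Suppose the root mean square between every two groups were below $\sigma_1/2$. Then

$$\sum_{x\ne y}b_{xy}^2\le\tfrac14\sigma_1^2k(k-1)+2rkK_2^2<\sigma_1^2k(k-1),$$

contrary to the hypothesis. So two groups have $\sigma\ge\sigma_1/2$, and they form a pattern of type (b). ∎

Time reversal symmetry is essential here. The Hermitian matrix $b_{xy}=i\,{\rm sgn}(y-x)$ has $\det(1+bT)={\rm Re}\prod_x(1+it_x)$. For it $\mathcal G\le0$ for every $T$ and every size.

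## IV. GAP PROBABILITY AND RESULTS

We apply Lemma 4 with

$$\sigma_0=c_0/s,\qquad \sigma_1=\sigma_0/2,\qquad K_0=2\sqrt{K_1},\qquad K_2=K_0+1,$$

and put $g=\tau\theta^2/32$. Then $m\le Cs^2$, $g\ge c/s^2$ and $k\le e^{Cs^2}$, with constants independent of $C_1$. We now fix $C_1$ so large that Lemma 1 holds and that, for all $s\ge1$,

$$8m\omega\le1,\quad 2m^2\omega^2\le g,\quad c_0^2M\ge6,\quad 28\,k^2(K_0/\sigma_0)^4\le M^{1/2}. \tag{13}$$

A move is *good* if $j\le2m$, all $|X_x|\le\delta$, $\Phi(V')\le\Phi(V)-g$, and Eq. (12) holds. We measure moves with $\prod_{x\in S}\mu(x)\,dt_x$, summed over the lists $S$.

**Lemma 5.** For every ungapped $V$ the good moves have measure at least $e^{-CmM}$.

*Proof.* Call $S$ *useful* if $j\le2m$, its matrix $b$ is a pattern with $t_0\ge e^{-CM}$, and Eq. (10) holds for all $t_x$ allowed in Lemma 3. We first show that the useful lists have total weight $\sum_S\prod_{x\in S}\mu(x)\ge e^{-CM}$. Let $\mathcal A'=\{x\in\mathcal A:|\gamma_{xx}|\le\theta\}$.

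*Case 1:* $\mu(\mathcal A\setminus\mathcal A')\ge M^{-3}$. Each site of $\mathcal A\setminus\mathcal A'$ is useful, of type (a).

*Case 2:* the $\gamma^2$-separated pairs in $\mathcal A'$ with $|\gamma_{xy}|\ge K_0$ have weight at least $M^{-3}$. For such a pair $x\neq y$ and $|b_{xy}-\gamma_{xy}|\le\omega|\gamma_{xy}|$. It is a pattern of type (b) with $l=1$ and $t_0\ge\epsilon/(2\Lambda)$. Since $|t_x|,|t_y|\le1/|\gamma_{xy}|$ and $|\gamma_{xy}|\le\Lambda$, Eq. (10) holds. So the pair is useful.

*Case 3:* neither of the above holds. In the sum (7), the pairs that meet $\mathcal A\setminus\mathcal A'$ and the pairs of Case 2 contribute at most $3\Lambda^2M^{-3}$. The other pairs with $|\gamma_{xy}|\ge K_0$ contribute at most $2M^{-1/2}$, by Eq. (8). Using Eq. (13) and $\Lambda\ge M/s$, we are left with

$$\sum_{x,y\in\mathcal A'}\mu(x)\mu(y)\,\gamma_{xy}^2\,\mathbf 1\{|\gamma_{xy}|<K_0\}\ge\sigma_0^2 . \tag{14}$$

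In particular $\mu(\mathcal A')\ge\sigma_0/K_0$.

Call a pair in $\mathcal A'$ *bad* if $x=y$, if $|\gamma_{xy}|\ge K_0$, or if it is not 1-separated. Since $\max\mu\le2/M$, Eq. (8) shows that the bad pairs have weight at most $7M^{-1/2}$.

Draw $k$ sites independently from $\mu$ conditioned on $\mathcal A'$. Consider the average of $\gamma^2\mathbf 1\{|\gamma|<K_0\}$ over the pairs of this sample. It lies in $[0,K_0^2]$ and has mean at least $\sigma_0^2$. It is therefore at least $\sigma_0^2/2$ with probability at least $\sigma_0^2/(2K_0^2)$. By Eq. (13), a bad pair occurs with probability at most $\sigma_0^2/(4K_0^2)$.

Hence, with probability at least $\sigma_0^2/(4K_0^2)$, the average is at least $\sigma_0^2/2$ and no pair is bad. In that event $|b_{xy}-\gamma_{xy}|\le\omega$ on the sample, and Lemma 4 provides a pattern. It has $t_0\ge c/m$. It satisfies Eq. (10), because its pairs are 1-separated.

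A union bound over the at most $2^k$ subsets of the sample shows that the useful lists have weight at least

$$(\sigma_0/K_0)^{2m}\,2^{-k}\,\sigma_0^2/(4K_0^2)\ge e^{-CM}.$$

This settles the three cases.

It remains to secure $|X_x|\le\delta$. By Eq. (9) this can fail only if $|1-\kappa_xt_x/w_x|<\tau/\delta$. If that happens anywhere in $\pm t_0[1,1+\epsilon]$, then $|\kappa_x|/w_x\ge1/(4t_0)$. The excluded values of $t_x$ then have length at most $8\tau t_0/\delta=\epsilon t_0/2$.

So at least half of each interval survives. By Lemmas 2 and 3 and Eq. (13), all surviving moves are good. Each useful list thus contributes a volume of at least $(\epsilon t_0/2)^j\ge e^{-CmM}$. ∎

**Lemma 6.** Let $\Omega$ be a measurable set of ungapped potentials. Let $\Omega'\subset\{\Phi\le KM\}$ be measurable and contain the result of every good move from $\Omega$. Then

$${\rm Prob}(\Omega)\le e^{CmM}\,{\rm Prob}(\Omega').$$

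*Proof.* Let $\mathcal I$ be the integral over $V\in\Omega$ of the measure of the good moves. By Lemma 5, $\mathcal I\ge e^{-CmM}{\rm Prob}(\Omega)$. We bound $\mathcal I$ from above by changing variables from $t_x$ to $V'_x$.

Equation (9) gives $dt_x=w_x(1+\kappa_xX_x)^{-2}dV'_x$ and

$$1+X_xG_{xx}=(1+\kappa_xX_x)(1+iY_xI_x),\qquad |Y_xI_x|\le1 .$$

We also have $I_x/|1+X_xG_{xx}|^2=p(V'_x,\zeta_x)$, and $w_x\le2M^2I_x$ on $\mathcal A$. Using Eq. (12) twice, we find

$$\mu(x)\,dt_x\le\frac{8M^4}{N}\,p(V_x,\zeta_x)\,p(V'_x,\zeta_x)\,dV'_x\le\frac{e^{CM}}{N}\,p(V_x,\zeta'_x)\,I'_x\,dV'_x .$$

Since $|V'_x|\le a+2\delta$, condition (H) gives $\rho(V_x)\le(\rho_+/\rho_-)\rho(V'_x)$.

Now hold $S$ and $V'$ fixed, and integrate over the old values $V_x$, $x\in S$. The numbers $\zeta'_x$ and $I'_x$ depend on $V'$ only, so each integral is at most $\pi$. Summing over $S$ and using Eq. (6) for $V'$, we obtain

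$$\mathcal I\le\sum_{j\le2m}\Big\langle\mathbf 1_{\Omega'}\Big(\frac{e^{CM}}N\sum_xI'_x\Big)^j\Big\rangle\le e^{CmM}\,{\rm Prob}(\Omega').\qquad∎$$

We now iterate. Let $\mathcal Z$ be the event $h>s/N$, and let $n_*=\lfloor KM/g\rfloor+1$. For an interval $J$ and $0\le i\le n_*$ put

$$\Omega_i=\{\Phi\le KM-ig,\ \ n(J)>2m(n_*-i)\}.$$

A move has rank at most $2m$, so it changes $n(J)$ by at most $2m$. Hence good moves send $\Omega_i\setminus\mathcal Z$ into $\Omega_{i+1}$, and Lemma 6 gives

$${\rm Prob}(\Omega_i)\le{\rm Prob}(\Omega_i\cap\mathcal Z)+e^{CmM}{\rm Prob}(\Omega_{i+1}).$$

The set $\Omega_{n_*}$ is empty because $\Phi\ge0$. Moreover $mMn_*\le e^{Cs^2}$. Therefore

$${\rm Prob}\{\mathcal Z,\ n(J)\ge1\}\ge\exp(-e^{Cs^2})\ {\rm Prob}\{\Phi\le KM,\ n(J)>2mn_*\}. \tag{15}$$

The same argument applies with the conditions on $n(J)$ omitted throughout. For $K=\max(1,2\pi\rho_+)$, Markov's inequality gives ${\rm Prob}\{\Phi\le KM\}\ge1/2$. This proves our first result.

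**Theorem 1.** Under condition (H) there is a constant $C=C(a,\delta,\rho_+,\rho_-)$ such that Eq. (4) holds for all $s\ge1$ and $N\ge e^{Cs^2}$.

To pass to spacings we must exclude that this probability is carried by a few very long gaps. The condition on $n(J)$ in Eq. (15) serves this purpose.

**Theorem 2.** Consider systems with $N\to\infty$ and energy windows $J_N$ with $N|J_N|\to\infty$. Suppose that (H) holds on all $J_N$ with the same constants, and that $\langle n(J_N)\rangle\ge\varrho N|J_N|$ for some $\varrho>0$. Let $\Delta=|J_N|/\langle n(J_N)\rangle$ be the mean spacing. Let $\mathcal N(s)$ count the pairs of consecutive levels in $J_N$ that are more than $s\Delta$ apart. Then, for $s\ge1$,

$$\liminf_{N\to\infty}\frac{\langle\mathcal N(s)\rangle}{\langle n(J_N)\rangle}\ge\exp(-e^{Cs^2}), \tag{16}$$

where $C$ now also depends on $\varrho$.

*Proof.* Put $p_0=\varrho^2/(48\rho_+^2)$ and $K=\max(1,\pi\rho_+/p_0)$. We use Eq. (15) with $s'=\max(1,s/\varrho)$ in place of $s$, so that $2s'/N\ge s\Delta$.

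Draw $E$ uniformly from $J_N$, and take $J=[E-D,E+D]$ with $D=(4mn_*+1)/(\varrho N)$. For large $N$ the mean of $n(J)$ over $E$ and $V$ is at least $\varrho ND$. By Eq. (3) its second moment is at most $6(\rho_+ND)^2$. The Paley–Zygmund inequality then gives $n(J)>2mn_*$ with probability at least $2p_0$. On the other hand, $\Phi>KM$ has probability at most $p_0$.

By Eq. (15), the following event has probability $p_1\ge\exp(-e^{Cs^2})$: the energy $E$ lies in a gap longer than $s\Delta$, within distance $D$ of one of its ends. Each gap accounts for a set of such energies of length at most $2D$. At most two gaps that meet $J_N$ fail to have both ends in $J_N$. Hence

$$\langle\mathcal N(s)\rangle+2\ge p_1|J_N|/(2D).$$

Divide by $\langle n(J_N)\rangle\le\rho_+N|J_N|$ and use $ND\le e^{Cs^2}$. ∎

The hypothesis on $\langle n(J_N)\rangle$ only says that the mean spacing is of order $1/N$. For the lattice model and a fixed window it holds automatically, because the integrated density of states is strictly increasing on the almost sure spectrum.$^{15}$ Shrinking windows, such as those used at the MIT, are allowed as well, and so is a disorder strength that depends on the size.

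The spacing distributions in Theorem 2 have bounded mean, so they have weak limit points. By Eq. (16), every limit point gives the half line $[s,\infty)$ a probability of at least $\exp(-e^{Cs^2})$.

## V. CONCLUSIONS

We have shown that spacings of every size occur in the Anderson model, under condition (H), with a probability that stays positive in the thermodynamic limit. The bound is uniform across the MIT and holds for all real boundary conditions that keep the hopping bounded. The critical $P(s)$ therefore has no cutoff. Equation (1) and the exponential law both presuppose this, and it cannot be inferred from histograms on a finite range.

The result falls short of determining the tail. It does not decide between $\beta\approx0.2$ and $\beta=0$ in Eq. (1), and it is weaker than the Gaussian decay of the GOE. For box disorder it also leaves out energies with $|E|\ge W/2-2d$.

The second exponential comes from the Ramsey number in Lemma 4, since $M$ must exceed a power of $k$. With $k$ polynomial in $s$, the same proof would give a lower bound $\exp(-Cs^{C})$. We do not know how to achieve this.
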